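\documentclass[oneside,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\renewcommand{\labelenumi}{\textnormal{(\roman{enumi})}}

\newcommand{\A}{\mathscr A}
\newcommand{\B}{\mathscr B}
\newcommand{\Hc}{\mathcal H}
\newcommand{\X}{\mathcal X}
\newcommand{\N}{\mathcal N}
\newcommand{\C}{\mathsf C}
\newcommand{\D}{\mathsf D}
\newcommand{\HH}{\mathsf H}
\newcommand{\DD}{\mathbb D}
\newcommand{\TT}{\mathbb T}
\newcommand{\UU}{\mathbb U}
\newcommand{\XX}{\mathbb X}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\lxr}{\longrightarrow}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
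\DeclareMathOperator{\Ker}{\mathsf{Ker}}
\DeclareMathOperator{\Tot}{\mathsf{Tot}}
\DeclareMathOperator{\real}{\mathsf{real}}
\DeclareMathOperator{\Real}{\mathsf{Real}}
\DeclareMathOperator{\gr}{\mathsf{gr}}

\begin{document}
\title{Derived Morita theory for arbitrary abelian categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for any two abelian categories, the following four kinds of triangle equivalence exist simultaneously: an equivalence of bounded derived categories of finite amplitude, an equivalence of right bounded derived categories, an equivalence of left bounded derived categories, and an equivalence of unbounded derived categories which restricts to the bounded ones. No projectives, injectives, generators, products or coproducts are required. It follows that the three conditions in the derived Morita theorem of Psaroudakis and Vit\'oria are equivalent, which answers a question of theirs. The main step is to prove that, whenever the realisation functor of an intermediate t-structure is an equivalence, it extends to an equivalence of unbounded derived categories. Examples show that neither finite amplitude nor restrictability can be omitted.
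\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

\subsection{Motivation}
For rings, the meaning of \textit{derived equivalent} does not depend on whether one uses bounded, half-bounded or unbounded complexes. This is part of the Morita theory initiated by Rickard (\cite{Ri}). Psaroudakis and Vit\'oria extended that theory to abelian categories $\A$ and $\B$ such that $\D(\A)$ has coproducts and $\B$ has a projective generator, and to the dual situation. They proved in \cite[Theorem A]{PV} that a \textit{restrictable} equivalence $\D(\B)\simeq\D(\A)$, i.e.\ one which restricts to the bounded derived categories, gives a bounded tilting object in $\D(\A)$ with heart $\B$, and that such an object gives an equivalence $\D^b(\B)\simeq\D^b(\A)$. They left open whether one can return from the bounded to the unbounded level (\cite[Remark 5.5(ii)]{PV}).

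The usual ways of doing so are to resolve unbounded complexes or to recover them from their truncations by homotopy limits and colimits. Both need assumptions. Even over a Grothendieck category a complex need not be the homotopy limit of its truncations (\cite{Ne}), and a small abelian category may have no projectives, injectives or infinite sums to work with. In this paper we show that the passage to unbounded derived categories is possible for all abelian categories, and that the only obstruction to it is a numerical one.

\subsection{The main results in context}
We say that a triangle equivalence $\phi\colon\D^b(\B)\lxr\D^b(\A)$ has \textit{finite amplitude} if the cohomologies of all the objects $\phi(B)$, with $B$ in $\B$, lie in one finite interval of degrees. A t-structure is \textit{intermediate} if its aisle lies between two shifts of the standard aisle. It is \textit{effaceable} if it satisfies the condition of Beilinson, Bernstein and Deligne recalled in Definition \ref{def eff}.\medskip

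\noindent\textbf{Theorem A} (\ref{main}) \textit{The following statements are equivalent for any abelian categories $\A$ and $\B$.
\begin{enumerate}
\item There is a restrictable triangle equivalence $\D(\B)\lxr\D(\A)$.
\item There is a triangle equivalence $\D^-(\B)\lxr\D^-(\A)$.
\item There is a triangle equivalence $\D^+(\B)\lxr\D^+(\A)$.
\item There is a triangle equivalence $\D^b(\B)\lxr\D^b(\A)$ of finite amplitude.
\item There is an intermediate effaceable t-structure in $\D(\A)$ whose heart is equivalent to $\B$.
\end{enumerate}}\medskip

The theorem becomes false if one deletes \textit{restrictable} from (i) or \textit{of finite amplitude} from (iv) (Examples \ref{ex product} and \ref{ex Nagata}). These two conditions are, however, often automatic. The first one holds if either category is noetherian or artinian. The second one holds if either category has countable coproducts or countable products, or if both have a generator (Propositions \ref{auto amplitude} and \ref{auto restrict}). In particular, the question of Psaroudakis and Vit\'oria has a positive answer under their original hypotheses.\medskip

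\noindent\textbf{Theorem B} (\ref{tilting}) \textit{Suppose that $\D(\A)$ has coproducts (respectively, products) and that $\B$ has a projective generator (respectively, an injective cogenerator). Then each of the following is equivalent to the statements of Theorem A.
\begin{itemize}
\item[\textnormal{(vi)}] $\B$ is equivalent to the heart of a bounded tilting (respectively, cotilting) object of $\D(\A)$.
\item[\textnormal{(vii)}] The categories $\D^b(\B)$ and $\D^b(\A)$ are triangle equivalent.
\end{itemize}}\medskip

The closest earlier result is due to Virili (\cite[Theorem E]{Vi}). He proved the equivalence of (i) and (vi) when $\A$ is a Grothendieck category, assuming in the cotilting case that products in $\A$ have finite homological dimension. In that setting he also obtained an equivalence of prederivators, a refinement that we do not pursue. Theorem B removes both assumptions on $\A$. Thus it applies to any two Grothendieck categories, whether or not their derived categories are left-complete. Theorem A removes the remaining assumptions on $\A$ and $\B$ as well.

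Unbounded equivalences were also known for big cotilting modules (\cite{St}), for tilting and cotilting objects lying in $\A$ (\cite{FMS,PS}), for bounded tilting objects in compactly generated algebraic triangulated categories (\cite{NSZ}) and for tilting torsion pairs (see \cite{Ch}). In another direction, Rickard's comparison of the different derived categories of a ring has been generalised to weakly approximable triangulated categories (\cite{CHNS,CNS2}). These have, by definition, coproducts and a compact generator.

Both theorems rest on the following property of the realisation functor $\real_\TT$ of \cite{BBD}.\medskip

\noindent\textbf{Theorem C} (\ref{Real}) \textit{Let $\A$ be any abelian category and $\TT$ an intermediate t-structure in $\D(\A)$ with heart $\Hc$. Then $\real_\TT\colon\D^b(\Hc)\lxr\D^b(\A)$ extends to a t-exact triangle functor $\Real_\TT\colon\D(\Hc)\lxr\D(\A)$, and $\Real_\TT$ is an equivalence if and only if $\real_\TT$ is.}\medskip

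Realisation functors on unbounded derived categories were constructed before by Virili (\cite{Vi}), using derivators, and by Canonaco, Neeman and Stellari (\cite{CNS1}), using dg enhancements. They work with more general targets, under additional hypotheses. The main point of Theorem C is its last assertion.

To prove it, we apply the \textit{bounded} realisation functor to the abelian category $\C(\A)$ of \textit{unbounded} complexes, and then we totalise. Two ingredients of this method have predecessors. The fact that totalisation $\D^b(\C(\A))\lxr\D(\A)$ is a Verdier quotient is due to Positselski, who used it to define derived functors of finite homological dimension on unbounded complexes and to obtain equivalences from them (\cite[Appendix A]{Po}). The t-structure that we place on $\D^b(\C(\A))$ is an analogue of Beilinson's t-structure on filtered complexes (\cite[Appendix]{Be}) and of the pointwise t-structures on coherent diagrams and coherent cochain complexes (\cite{SSV,Ar}). We construct it directly, in finitely many steps, and show that it inherits effaceability.

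\subsection{Structure of the paper}
\textbf{Section 2} fixes the terminology and states the classical result on realisation functors that we need. \textbf{Section 3} proves Theorem C. In \textbf{Section 4} we deduce Theorems A and B and give examples. Sections 3 and 4 each open with a summary of their contents.

\section{Preliminaries: intermediate t-structures and bounded realisation}

\subsection{Conventions and notation}
Throughout, $\A$ and $\B$ are arbitrary abelian categories. Their derived categories are formed in a larger universe if necessary, except in Theorem \ref{tilting}, where $\D(\A)$ is assumed to have $\Hom$-sets as in \cite{PV}. Subcategories are full and closed under isomorphisms. We write $\C(\A)$ for the abelian category of all cochain complexes and $Q\colon\C(\A)\lxr\D(\A)$ for the localisation functor. For $*$ in $\{b,+,-\}$, we regard $\D^*(\A)$ as a subcategory of $\D(\A)$. The standard t-structure is denoted by $\DD=(\DD^{\leq0},\DD^{\geq0})$ and its cohomology functors by $\HH^n$.

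A t-structure $\TT$ has heart $\Hc(\TT)$, truncations $\tau_\TT^{\leq n}$ and $\tau_\TT^{\geq n}$, and cohomology functors $\HH^n_\TT$. We use the basic theory of \cite[Section 1.3]{BBD} freely. In particular, if $\TT$ is nondegenerate, then membership of $\TT^{\leq n}$ and of $\TT^{\geq n}$ is detected by the functors $\HH^i_\TT$. Also, two t-structures $\UU$ and $\TT$ with $\UU^{\leq0}\subseteq\TT^{\leq0}$ and $\UU^{\geq0}\subseteq\TT^{\geq0}$ coincide. Given subcategories $\mathcal U$ and $\mathcal V$ of a triangulated category, $\mathcal U*\mathcal V$ consists of the middle terms of the triangles $U\to X\to V\to U[1]$ with $U$ in $\mathcal U$ and $V$ in $\mathcal V$. This operation is associative.

\subsection{Intermediate t-structures}
\begin{defn}
A t-structure $\TT$ in $\D(\A)$ or in $\D^b(\A)$ is \textbf{intermediate} if there is an integer $\ell\geq0$, called a \textbf{bound} for $\TT$, such that
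\begin{equation}\label{bound}
\DD^{\leq-\ell}\subseteq\TT^{\leq0}\subseteq\DD^{\leq\ell}\quad\text{or, equivalently,}\quad\DD^{\geq\ell}\subseteq\TT^{\geq0}\subseteq\DD^{\geq-\ell}.
\end{equation}
\end{defn}

Such a t-structure is nondegenerate and its heart lies in $\DD^{\geq-\ell}\cap\DD^{\leq\ell}$. In $\D^b(\A)$ it is bounded. By the next elementary lemma, it does not matter in which of the two categories we consider it.

\begin{lem}\label{extend}
Intersection with $\D^b(\A)$ is a bijection from the intermediate t-structures in $\D(\A)$ to those in $\D^b(\A)$. It does not change the heart.
\end{lem}
\begin{proof}
Let $\TT$ be intermediate in $\D(\A)$ and let $X$ be bounded. Then $\tau_\TT^{\leq0}X$ lies in $\D^-(\A)$ and $\tau_\TT^{\geq1}X$ lies in $\D^+(\A)$, so the truncation triangle shows that both are bounded. Hence $\TT$ restricts to $\D^b(\A)$, with the same heart.

Conversely, let $\UU$ be a t-structure in $\D^b(\A)$ with bound $\ell$. In $\D(\A)$, set
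\[
\TT^{\leq0}:=\DD^{\leq-\ell}*\UU^{\leq0},\qquad\TT^{\geq1}:=\UU^{\geq1}*\DD^{\geq\ell+1}.
\]
These classes are closed under $[1]$ and $[-1]$, respectively, and $\Hom(\TT^{\leq0},\TT^{\geq1})=0$ by (\ref{bound}). Since
\[
\D(\A)=\DD^{\leq-\ell}*\D^b(\A)*\DD^{\geq\ell+1}=\TT^{\leq0}*\TT^{\geq1},
\]
they define a t-structure. It has bound $\ell$ and restricts to $\UU$. Any other extension of $\UU$ with bound $\ell$ has an aisle containing $\TT^{\leq0}$ and a coaisle containing $\TT^{\geq0}$, so it equals $\TT$. As any two intermediate extensions have a common bound, the extension is unique.
\end{proof}

\begin{defn}
Let $*$ be in $\{+,-,\emptyset\}$. A triangle equivalence $\Phi\colon\D^*(\B)\lxr\D^*(\A)$ is \textbf{restrictable} if it induces an equivalence $\D^b(\B)\lxr\D^b(\A)$. A triangle equivalence $\phi\colon\D^b(\B)\lxr\D^b(\A)$ is \textbf{extendable} if it is naturally isomorphic to the restriction of a triangle equivalence $\D(\B)\lxr\D(\A)$. It has \textbf{finite amplitude} if $\phi(\B)\subseteq\DD^{\geq-\ell}\cap\DD^{\leq\ell}$ for some $\ell$.
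\end{defn}

A bounded complex is a finite extension of its shifted cohomologies. Therefore $\phi$ has finite amplitude if and only if the image $\phi(\DD_\B)$ of the standard t-structure is intermediate. In particular, $\phi$ has finite amplitude if and only if $\phi^{-1}$ does.

\subsection{Bounded realisation functors}
\begin{defn}\label{def eff}
A t-structure with heart $\Hc$ is \textbf{effaceable} if, for every morphism $f\colon X\lxr Y[n]$ with $X$, $Y$ in $\Hc$ and $n\geq2$, there is an epimorphism $g\colon Z\lxr X$ in $\Hc$ with $fg=0$.
\end{defn}

The standard t-structure is effaceable, since a Yoneda extension ending in an epimorphism $g\colon Z\lxr X$ is killed by $g$.

Let $\mathsf{DF}^b(\A)$ be the derived category of bounded complexes with a finite decreasing filtration. Denote by $\gr^p$ and $\omega$ the functors to $\D^b(\A)$ which take the $p$-th graded piece and forget the filtration, respectively.

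\begin{thm}\textnormal{\cite[Section 3.1]{BBD}, \cite[Proposition 3.3, Theorem 3.11 and Appendix A]{PV}}\label{real}
Let $\TT$ be a bounded t-structure in $\D^b(\A)$ with heart $\Hc$. Consider the objects $W$ of $\mathsf{DF}^b(\A)$ such that $(\gr^pW)[p]$ lies in $\Hc$ for all $p$. Sending $W$ to the complex with terms $(\gr^pW)[p]$ and with the connecting morphisms as differentials defines an equivalence $c$ from the subcategory of these objects to $\C^b(\Hc)$. There is a t-exact triangle functor
\[
\real_\TT\colon\D^b(\Hc)\lxr\D^b(\A)\qquad\text{with}\qquad\real_\TT\circ\, Q\cong\omega\circ c^{-1},
\]
whose restriction to $\Hc$ is isomorphic to the inclusion. It is an equivalence if and only if $\TT$ is effaceable.
\end{thm}

\section{Unbounded realisation functors}

We work in the triangulated category $\X:=\D^b(\C(\A))$, and we identify $\C(\A)$ with its standard heart. The construction has three steps.\medskip

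\textbf{Subsection 3.1: Totalisation}
\begin{itemize}
\item We relate $\X$ to graded objects by an adjunction, and recall that $\D(\A)$ is a Verdier quotient of $\X$ (Proposition \ref{quotient}).
\end{itemize}

\textbf{Subsection 3.2: The termwise t-structure}
\begin{itemize}
\item We lift an intermediate t-structure with heart $\Hc$ to a bounded t-structure in $\X$ with heart $\C(\Hc)$, and show that effaceability lifts too (Propositions \ref{lift}, \ref{heart} and \ref{efface}).
\end{itemize}

\textbf{Subsection 3.3: Extending the realisation functor}
\begin{itemize}
\item We show that the bounded realisation functor $\D^b(\C(\Hc))\lxr\X$ descends to the Verdier quotients (Theorem \ref{Real}).
\end{itemize}

\subsection{Totalisation}
Let $\A^\ZZ$ be the category of $\ZZ$-graded objects of $\A$. Homotopies, quasi-isomorphisms and fractions over $\A^\ZZ$ are all formed componentwise, so $\D(\A^\ZZ)=\prod_{p\in\ZZ}\D(\A)$. Thus $\D^b(\A^\ZZ)$ is the subcategory of $\prod_{p\in\ZZ}\D^b(\A)$ formed by the uniformly bounded families.

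Let $u\colon\C(\A)\lxr\A^\ZZ$ be the functor that forgets the differential. Define $S$, on both categories, by $(SX)^p=X^{p-1}$, with the sign of the differential changed in the case of complexes. The differentials form a natural transformation $\partial\colon Su\lxr u$. The functor $u$ has a left adjoint $L$, where $LM$ is the contractible complex
\[
(LM)^p=M^p\oplus M^{p-1},\qquad d(x,y)=(0,x).
\]
The unit is the inclusion of the first summand of $uLM=M\oplus SM$. The counit $\epsilon$ is part of a natural exact sequence
\begin{equation}\label{ses}
0\lxr SX\xrightarrow{\ \kappa\ }LuX\xrightarrow{\ \epsilon\ }X\lxr0,\qquad\kappa(y)=(-dy,y),\quad\epsilon(x,y)=x+dy.
\end{equation}

The functors $u$, $S$ and $L$ are exact. Hence they pass to bounded derived categories, together with the adjunction and the above natural transformations. For $X$ in $\X$ we write $uX=(X^p)_{p\in\ZZ}$, and we call the objects $X^p$ of $\D^b(\A)$ the \textbf{terms} of $X$. Standard cohomology and standard truncation in $\X$ commute with taking terms. From (\ref{ses}) we get a triangle in $\X$
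\begin{equation}\label{triangle}
SX\xrightarrow{\ \kappa\ }LuX\xrightarrow{\ \epsilon\ }X\lxr(SX)[1].
\end{equation}
For $M$ in $\D^b(\A^\ZZ)$ and $Y$ in $\X$, the adjunction reads
\begin{equation}\label{adj}
\prod_{p\in\ZZ}\Hom_{\D^b(\A)}(M^p,Y^p)\xrightarrow{\ \cong\ }\Hom_\X(LM,Y),\qquad f\longmapsto\tilde f:=\epsilon_Y\circ Lf.
\end{equation}
If $M=uX$, then the formulas for $\kappa$ and $\epsilon$ and the equality $uLf=f\oplus Sf$ give
\begin{equation}\label{commutator}
u(\tilde f\circ\kappa_X)=\partial_Y\circ Sf-f\circ\partial_X.
\end{equation}

An object of $\X$ is represented by a double complex $(X^{p,q})$ with commuting differentials $d$ and $\delta$, which raise $p$ and $q$ respectively, and with $q$ ranging over a finite interval. Its total complex has components $\bigoplus_{p+q=n}X^{p,q}$ and differential $\delta+(-1)^qd$. Only finite sums occur here. Totalisation is exact and respects shifts, cones and homotopies in the direction of $q$. A bounded exact complex over $\C(\A)$ is a finite extension of cones of identity maps, so its total complex is acyclic. We obtain a triangle functor
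\[
\Tot=\Tot_\A\colon\X\lxr\D(\A)
\]
which restricts to $Q$ on $\C(\A)$. Let $\N_\A$ be the thick subcategory of $\X$ generated by the acyclic complexes in $\C(\A)$. It is killed by $\Tot$, and it contains $LM$ for every $M$ in $\D^b(\A^\ZZ)$.

That $\Tot$ is a Verdier quotient is \cite[Corollary A.4]{Po}. We give a proof, since we also need the description of the kernel.

\begin{prop}\label{quotient}
The functor $\Tot$ induces a triangle equivalence $\X/\N_\A\lxr\D(\A)$. In particular, $\Ker\Tot=\N_\A$.
\end{prop}
\begin{proof}
We first show that every object of $\X/\N_\A$ is isomorphic to an object of $\C(\A)$. Let $X=(X_a\to\cdots\to X_b)$ be a complex over $\C(\A)$, with $a\leq0\leq b$. Suppose that $b>0$. By (\ref{ses}) there is an epimorphism $E\lxr X_b$ in $\C(\A)$ with $E$ acyclic. Then $X$ is quasi-isomorphic to
\[
X_a\lxr\cdots\lxr X_{b-2}\lxr X_{b-1}\times_{X_b}E\lxr E,
\]
and deleting the last entry does not change this object modulo $\N_\A$. So we may lower $b$ by one. If $a<0$, we may dually raise $a$ by one, using a pushout along an embedding of $X_a$ in an acyclic complex. The claim follows by induction.

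Let $F\colon\X/\N_\A\lxr\D(\A)$ be the induced functor, which is clearly essentially surjective. By the claim, $F$ kills only zero objects, so it reflects isomorphisms. In particular, quasi-isomorphisms in $\C(\A)$ are invertible in $\X/\N_\A$. Every morphism of $\D(\A)$ is a fraction of chain maps, and so the claim also implies that $F$ is full. Finally, suppose that $F(f)=0$ and let $g$ be the next morphism in a triangle on $f$. Then $F(g)$ is a split monomorphism. By fullness there is $r$ with $F(rg)=1$. Thus $rg$ is invertible, and $gf=0$ gives $f=0$.
\end{proof}

\subsection{The termwise t-structure}\label{termwise}
For the rest of this section, $\TT$ is an intermediate t-structure in $\D(\A)$ with bound $\ell$ and heart $\Hc$. We use the same letter for its restriction to $\D^b(\A)$. Define
\[
\XX^{\leq0}:=\{X\in\X\mid X^p\in\TT^{\leq0}\text{ for all }p\},\qquad\XX^{\geq0}:=\{X\in\X\mid X^p\in\TT^{\geq0}\text{ for all }p\}.
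\]
By (\ref{bound}), every family of objects of $\Hc$ is uniformly bounded. By (\ref{bound}) and the truncation triangles, so is the family of $\TT$-truncations of a uniformly bounded family. We may therefore apply $L$ to such families.

\begin{prop}\label{lift}
The pair $\XX=(\XX^{\leq0},\XX^{\geq0})$ is a bounded t-structure in $\X$.
\end{prop}
\begin{proof}
The conditions on shifts are clear. Let $X$ be in $\XX^{\leq0}$ and $Y$ in $\XX^{\geq1}$. We have $\Hom_\X(LuX,Y)=0$ by (\ref{adj}), so (\ref{triangle}) gives a surjection $\Hom_\X((SX)[1],Y)\lxr\Hom_\X(X,Y)$. The object $(SX)[1]$ lies again in $\XX^{\leq0}$. Repeating the argument, we get a surjection
\[
\Hom_\X((S^{2\ell}X)[2\ell],Y)\lxr\Hom_\X(X,Y).
\]
The terms of $(S^{2\ell}X)[2\ell]$ lie in $\TT^{\leq-2\ell}\subseteq\DD^{\leq-\ell}$, and those of $Y$ lie in $\DD^{\geq1-\ell}$. By orthogonality for the standard t-structure of $\X$, the group on the left vanishes. Hence $\Hom_\X(X,Y)=0$.

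To construct truncation triangles, consider for $n\geq0$ the subcategory
\[
\X_n:=\{X\in\X\mid\HH^i_\TT(X^p)=0\text{ for all }p\text{ and all }i\text{ with }-n<i\leq0\},
\]
so that $\X_0=\X$. We claim that $\X_n\subseteq\XX^{\leq0}*\X_{n+1}$. Given $X$ in $\X_n$, put $M:=(\tau_\TT^{\leq0}X^p)_p$. Complete the adjoint of the canonical map $M\lxr uX$ to a triangle
\[
LM\lxr X\lxr X'\lxr(LM)[1].
\]
The terms $M^p\oplus M^{p-1}$ of $LM$ lie in $\TT^{\leq-n}$, so $LM$ lies in $\XX^{\leq0}$. For $i\leq0$, the map $\HH^i_\TT((LM)^p)\lxr\HH^i_\TT(X^p)$ is an epimorphism, as it restricts to an isomorphism on $\HH^i_\TT(M^p)$. Hence, for $i\leq0$, the object $\HH^i_\TT(X'^p)$ embeds in $\HH^{i+1}_\TT((LM)^p)$. The latter vanishes if $i\geq-n$. Thus $X'$ lies in $\X_{n+1}$, as claimed.

Now let $X$ be in $\X_{2\ell}$. Then $\tau_\TT^{\leq0}X^p$ lies in $\TT^{\leq-2\ell}\subseteq\DD^{\leq-\ell}$ and $\tau_\TT^{\geq1}X^p$ lies in $\DD^{\geq1-\ell}$. So these two objects are the standard truncations $\tau_\DD^{\leq-\ell}X^p$ and $\tau_\DD^{\geq1-\ell}X^p$. The standard truncation triangle of $X$ in degree $-\ell$ therefore shows that $X$ lies in $\XX^{\leq0}*\XX^{\geq1}$. Since $\XX^{\leq0}$ is closed under extensions, we conclude that
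\[
\X=\X_0\subseteq\XX^{\leq0}*\X_{2\ell}\subseteq\XX^{\leq0}*\XX^{\geq1}.
\]
Hence $\XX$ is a t-structure. It has bound $\ell$, and so it is bounded.
\end{proof}

The terms of an object $X$ of $\Hc(\XX)$ lie in $\Hc$, and $\partial_X$ makes them into a complex $h(X)$ over $\Hc$. We write $L_\Hc$ for the functor $L$ of the abelian category $\Hc$. For $M$ in $\Hc^\ZZ$, the object $LM$ lies in $\Hc(\XX)$ and $h(LM)=L_\Hc M$.

\begin{prop}\label{heart}
The functor $h\colon\Hc(\XX)\lxr\C(\Hc)$ is an equivalence.
\end{prop}
\begin{proof}
The functors $X\mapsto X^p$ are t-exact, so $h$ is exact. Let $X$ and $Y$ be in $\Hc(\XX)$. Then $SX$ lies in $\Hc(\XX)$ too, and so $\Hom_\X((SX)[1],Y)=0$. By (\ref{triangle}) and (\ref{adj}), the sequence
\[
0\lxr\Hom_\X(X,Y)\xrightarrow{\ u\ }\Hom_{\Hc^\ZZ}(uX,uY)\xrightarrow{\ f\mapsto\tilde f\kappa\ }\Hom_\X(SX,Y)
\]
is exact. In particular, $u$ is faithful on $\Hc(\XX)$. Applying this to the pair $(SX,Y)$, we see that $\tilde f\kappa=0$ if and only if $u(\tilde f\kappa)=0$. By (\ref{commutator}), this says exactly that $f$ is a chain map $h(X)\lxr h(Y)$. Hence $h$ is fully faithful.

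By (\ref{ses}), applied to $\Hc$, every $Y$ in $\C(\Hc)$ is the cokernel of a morphism $L_\Hc uSY\lxr L_\Hc uY$. Both of these objects are in the image of $h$. Since $h$ is full and exact, $Y$ lies in its essential image.
\end{proof}

\begin{prop}\label{efface}
If $\TT$ is effaceable, then so is $\XX$.
\end{prop}
\begin{proof}
Let $f\colon X\lxr Y[n]$ be a morphism with $X$, $Y$ in $\Hc(\XX)$ and $n\geq2$. For each $p$, choose an epimorphism $g^p\colon Z^p\lxr X^p$ in $\Hc$ with $f^pg^p=0$. The family $g\colon Z\lxr uX$ has an adjoint $\tilde g\colon LZ\lxr X$ in $\Hc(\XX)$. The restriction of $u(\tilde g)$ to the summand $Z$ is $g$. So $h(\tilde g)$ is an epimorphism, and hence so is $\tilde g$. Under (\ref{adj}), the composition $f\tilde g$ corresponds to $(f^pg^p)_p=0$.
\end{proof}

\subsection{Extending the realisation functor}
We can now totalise an arbitrary complex over $\Hc$, by means of the functor
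\[
P:=\Tot\circ\, h^{-1}\colon\C(\Hc)\lxr\D(\A).
\]

\begin{lem}\label{cohomology}
For all $n$, there are isomorphisms $\HH^n_\TT(PY)\cong\HH^n(Y)$, natural in the complex $Y$.
\end{lem}
\begin{proof}
The functor $P$ has the following properties.
\begin{itemize}
\item[(a)] It sends short exact sequences to triangles.
\item[(b)] It kills $L_\Hc M$ for all $M$ in $\Hc^\ZZ$. In particular, it kills the two-term complexes whose differential is an identity map.
\item[(c)] It sends an object $M$ of $\Hc$, placed in degree $n$, to $M[-n]$, naturally in $M$.
\item[(d)] It sends complexes concentrated in degrees $\leq n$ to $\TT^{\leq n}$, and complexes concentrated in degrees $\geq n$ to $\TT^{\geq n}$.
\end{itemize}
Indeed, (a) holds because short exact sequences in $\Hc(\XX)$ come from triangles in $\X$, and (b) holds because $\Tot LM=0$. For (c), let $e_n\colon\D^b(\A)\lxr\X$ be induced by the exact functor $\A\lxr\C(\A)$ that places an object in degree $n$. Then $h(e_nM)$ is $M$ placed in degree $n$, and $\Tot\circ\, e_n\cong[-n]$.

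For (d), suppose first that $Y$ is concentrated in degrees $\leq m$, and put $X:=h^{-1}Y$. The standard cohomologies $\HH^q(X)$ are objects of $\C(\A)$ concentrated in degrees $\leq m$, and they vanish unless $|q|\leq\ell$. As $X$ is a finite extension of the objects $\HH^q(X)[-q]$, we find that $PY$ lies in $\DD^{\leq m+\ell}\subseteq\TT^{\leq m+2\ell}$. Now a complex concentrated in degrees $\leq n$ is a finite extension of its brutal truncation in degrees $\leq n-2\ell$ and of stalk complexes in degrees $\leq n$. The estimate just obtained, together with (a) and (c), gives the first half of (d). The second half follows in the same way, with the inequalities reversed.

Let $Y$ be arbitrary, and let $Z^i$ and $B^i$ be its cycles and boundaries. Consider the subcomplex $Y':=(\cdots\to Y^{n-1}\to Z^n\to0)$, and let $K:=(\cdots\to Y^{n-1}\to B^n\to0)$ be the kernel of the projection of $Y'$ onto $\HH^n(Y)$, placed in degree $n$. The complex $Y/Y'$ contains $B^{n+1}\xrightarrow{1}B^{n+1}$ in degrees $n$ and $n+1$, with quotient concentrated in degrees $\geq n+1$. The complex $K$ maps onto $B^n\xrightarrow{1}B^n$ in degrees $n-1$ and $n$, with kernel concentrated in degrees $\leq n-1$. By (a), (b) and (d), it follows that $P(Y/Y')$ lies in $\TT^{\geq n+1}$ and that $PK$ lies in $\TT^{\leq n-1}$. By (a) and (c), the natural maps
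\[
\HH^n_\TT(PY)\longleftarrow\HH^n_\TT(PY')\lxr\HH^n(Y)
\]
are therefore isomorphisms.
\end{proof}

The following is Theorem C of the introduction.

\begin{thm}\label{Real}
Let $\A$ be an abelian category and $\TT$ an intermediate t-structure in $\D(\A)$ with heart $\Hc$. There is a triangle functor $\Real_\TT\colon\D(\Hc)\lxr\D(\A)$ with the following properties.
\begin{enumerate}
\item We have $\HH^n_\TT\circ\Real_\TT\cong\HH^n$ for all $n$. Hence $\Real_\TT$ is t-exact and kills only zero objects. For $*$ in $\{b,+,-\}$, an object $Y$ lies in $\D^*(\Hc)$ if and only if $\Real_\TT Y$ lies in $\D^*(\A)$.
\item The restriction of $\Real_\TT$ to $\D^b(\Hc)$ is naturally isomorphic to $\real_\TT$.
\item The functor $\Real_\TT$ is an equivalence if and only if $\real_\TT$ is an equivalence, i.e.\ if and only if $\TT$ is effaceable. In that case it induces equivalences $\D^*(\Hc)\lxr\D^*(\A)$ for all $*$ in $\{b,+,-\}$.
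\end{enumerate}
\end{thm}
\begin{proof}
Apply Theorem \ref{real} to the abelian category $\C(\A)$ and the bounded t-structure $\XX$, and set
\[
\rho:=\real_\XX\circ\,\D^b(h^{-1})\colon\D^b(\C(\Hc))\lxr\D^b(\C(\A)).
\]
The restriction of the triangle functor $\Tot_\A\circ\,\rho$ to $\C(\Hc)$ is isomorphic to $P$. By Lemma \ref{cohomology} and the nondegeneracy of $\TT$, it kills acyclic complexes. Hence $\Tot_\A\circ\,\rho$ kills $\N_\Hc$. Proposition \ref{quotient}, applied to $\Hc$, now yields a triangle functor $\Real_\TT$ such that the diagram
\begin{equation}\label{square}
\vcenter{\xymatrix@C=1.6cm{\D^b(\C(\Hc))\ar[r]^{\rho}\ar[d]_{\Tot_\Hc}&\D^b(\C(\A))\ar[d]^{\Tot_\A}\\ \D(\Hc)\ar[r]^{\Real_\TT}&\D(\A)}}
\end{equation}
commutes up to natural isomorphism. In particular, $\Real_\TT\circ\, Q\cong P$.

(i) Natural isomorphisms descend along the localisation $Q$, so the first assertion follows from Lemma \ref{cohomology}. The others follow from it by nondegeneracy and (\ref{bound}).

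(ii) Subsection \ref{termwise} and the formulas (\ref{triangle})--(\ref{commutator}) on which it relies remain valid, with the same proofs, if one replaces $\C(\A)$ by $\C^b(\A)$ and uses only graded objects with finitely many nonzero components. This gives a termwise t-structure $\XX^b$ in $\X^b:=\D^b(\C^b(\A))$ and an equivalence $h^b\colon\Hc(\XX^b)\lxr\C^b(\Hc)$. The canonical functor $j\colon\X^b\lxr\X$ is t-exact and satisfies $hj=h^b$ on the heart.

Filter the total complex of a bounded complex $X$ over $\C^b(\A)$ by the subcomplexes $\bigoplus_{p'\geq p}X^{p',\bullet}$. This filtration is finite and natural in $X$. Multiplying $X^{p,q}$ by $(-1)^{pq}$ turns the total differential into $d+(-1)^p\delta$. So the $p$-th graded piece is $X^p[-p]$, and the connecting morphisms are the maps $d\colon X^p\lxr X^{p+1}$, up to signs which depend only on $p$. Such signs do not affect a complex up to natural isomorphism. Thus we have a functor $G\colon\X^b\lxr\mathsf{DF}^b(\A)$ with $\omega G=\Tot\circ\, j$ and with $cG\cong h^b$ on $\Hc(\XX^b)$. On $\C^b(\Hc)$ we obtain
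\[
\real_\TT\circ\, Q\cong\omega c^{-1}\cong\omega G(h^b)^{-1}=\Tot\circ\, j(h^b)^{-1}\cong P\cong\Real_\TT\circ\, Q,
\]
and this isomorphism descends to $\D^b(\Hc)$.

(iii) Suppose that $\TT$ is effaceable. By Proposition \ref{efface} and Theorem \ref{real}, the functor $\rho$ is an equivalence. Since $\Real_\TT$ kills only zero objects, (\ref{square}) and Proposition \ref{quotient} give
\[
\rho^{-1}(\N_\A)=\Ker(\Tot_\A\circ\,\rho)=\Ker(\Real_\TT\circ\Tot_\Hc)=\Ker\Tot_\Hc=\N_\Hc.
\]
Hence $\rho$ induces an equivalence between the Verdier quotients by $\N_\Hc$ and $\N_\A$. By Proposition \ref{quotient}, this means that $\Real_\TT$ is an equivalence.

Conversely, suppose that $\Real_\TT$ is an equivalence. By (i), it induces equivalences $\D^*(\Hc)\lxr\D^*(\A)$ for all $*$. Then $\real_\TT$ is an equivalence by (ii), and $\TT$ is effaceable by Theorem \ref{real}.
\end{proof}

\section{Derived equivalences}

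To apply Theorem \ref{Real} to an abstract equivalence, we need to know that it produces an intermediate t-structure. We proceed as follows.\medskip

\textbf{Subsection 4.1: The Morita theorem}
\begin{itemize}
\item We show that half-bounded equivalences and restrictable unbounded ones induce bounded equivalences of finite amplitude, and we deduce Theorem A (Theorem \ref{main}).
\end{itemize}

\textbf{Subsection 4.2: Automatic bounds and tilting equivalences}
\begin{itemize}
\item We give conditions under which finite amplitude or restrictability come for free, and we prove Theorem B (Theorem \ref{tilting}).
\end{itemize}

\textbf{Subsection 4.3: Examples}
\begin{itemize}
\item We show that both conditions are needed in general, and we give two applications.
\end{itemize}

\subsection{The Morita theorem}
In the next two lemmas, complexes with zero differential take the place of the infinite sums that an abelian category may lack. The first lemma adapts to our setting an argument that goes back, for rings, to \cite[Section 6]{Ri}.

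\begin{lem}\label{half}
For $*$ in $\{+,-\}$, every triangle equivalence $\D^*(\B)\lxr\D^*(\A)$ is restrictable.
\end{lem}
\begin{proof}
Passing to opposite categories if necessary, we may assume that $*=-$. It suffices to prove that an object $X$ of $\D^-(\A)$ is bounded if and only if, for each $Y$ in $\D^-(\A)$, we have $\Hom(Y[n],X)=0$ for $n\gg0$.

Bounded objects clearly have this property. If $X$ is not bounded, choose integers $a_k\geq2k$, for $k\geq1$, with $\HH^{-a_k}(X)\neq0$. Let $Z_k$ be the object of cycles of $X$ in degree $-a_k$. The inclusion $Z_k[a_k]\lxr X$ is nonzero on cohomology. Let $Y$ be the complex with zero differential having $Z_k$ in degree $-k$ for each $k\geq1$. Then $Y$ lies in $\D^-(\A)$ and $Z_k[a_k]$ is a summand of $Y[a_k-k]$. So $\Hom(Y[a_k-k],X)\neq0$ for all $k$, while $a_k-k\geq k$.
\end{proof}

\begin{lem}\label{amplitude}
Let $*$ be in $\{+,-,\emptyset\}$ and let $\Phi\colon\D^*(\B)\lxr\D^*(\A)$ be a restrictable triangle equivalence. Then its restriction $\phi\colon\D^b(\B)\lxr\D^b(\A)$ has finite amplitude.
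\end{lem}
\begin{proof}
By duality we may assume that $*\neq+$. We claim that $\phi(\B)\subseteq\DD^{\leq\ell}$ for some $\ell$. If not, there are objects $B_k$ in $\B$ and integers $0<a_1<a_2<\cdots$ such that the highest nonzero cohomology $E_k$ of $\phi(B_k)$ sits in degree $a_k$. Let $Y$ in $\D^-(\B)$ be the complex with zero differential having $B_k$ in degree $-a_k$, and put $E:=\HH^0(\Phi Y)$. As $B_k[a_k]$ is a summand of $Y$, the object $E_k$ is a summand of $E$. Composing the truncation map $\phi(B_k)[a_k]\lxr E_k$ with the inclusion of $E_k$ in $E$, we obtain a nonzero morphism. Therefore
\[
\Hom_{\D^b(\B)}(B_k[a_k],\phi^{-1}E)\neq0\quad\text{for all }k.
\]
This is impossible, because $\phi^{-1}E$ is bounded and the $a_k$ tend to infinity.

The claim applies equally to $\Phi^{-1}$. So, for some $\ell$, we have $\phi(\DD_\B^{\leq0})\subseteq\DD_\A^{\leq\ell}$ and $\phi^{-1}(\DD_\A^{\leq0})\subseteq\DD_\B^{\leq\ell}$ in the bounded derived categories. These inclusions say that $\ell$ is a bound for $\phi(\DD_\B)$.
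\end{proof}

\begin{thm}\label{main}
The following statements are equivalent for any abelian categories $\A$ and $\B$.
\begin{enumerate}
\item There is a restrictable triangle equivalence $\Phi\colon\D(\B)\lxr\D(\A)$.
\item There is a triangle equivalence $\D^-(\B)\lxr\D^-(\A)$.
\item There is a triangle equivalence $\D^+(\B)\lxr\D^+(\A)$.
\item There is a triangle equivalence $\phi\colon\D^b(\B)\lxr\D^b(\A)$ of finite amplitude.
\item There is an intermediate effaceable t-structure in $\D(\A)$ whose heart is equivalent to $\B$.
\end{enumerate}
Given $\phi$ as in \textnormal{(iv)}, one can choose $\Phi$ in \textnormal{(i)} so that $\Phi_{|\B}\cong\phi_{|\B}$ and so that $\Phi$ induces equivalences as in \textnormal{(ii)} and \textnormal{(iii)}.
\end{thm}
\begin{proof}
Each of (i), (ii) and (iii) implies (iv), by Lemmas \ref{half} and \ref{amplitude}. Assume (iv). The t-structure $\phi(\DD_\B)$ in $\D^b(\A)$ is intermediate. It is effaceable because $\DD_\B$ is, and $\phi$ induces an equivalence $\phi^0$ from $\B$ to its heart. By Lemma \ref{extend}, it extends to an intermediate t-structure $\TT$ in $\D(\A)$ with the same heart. This proves (v). Finally, (v) implies (i), (ii) and (iii) by Theorem \ref{Real}(iii). For the last assertion, take $\Phi:=\Real_\TT\circ\,\D(\phi^0)$.
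\end{proof}

\begin{rem}
We do not claim that $\Phi$ agrees with the given functor $\phi$ on all morphisms of $\D^b(\B)$. By Theorem \ref{Real}(ii), the restriction of $\Phi$ is $\real_\TT\circ\,\D^b(\phi^0)$. This functor is isomorphic to $\phi$ whenever $\phi$ admits an f-lifting to the filtered derived categories (\cite[Theorem 3.13 and Proposition 3.14]{PV}). In view of Lemma \ref{amplitude}, an equivalence with such a lifting is therefore extendable if and only if it has finite amplitude.
\end{rem}

\subsection{Automatic bounds and tilting equivalences}
An object $G$ is a generator if $\Hom(G,-)$ is faithful, and cogenerators are defined dually. For Grothendieck categories, the next statement is contained in \cite[Lemma 4.14]{PV} and its proof.

\begin{prop}\label{auto amplitude}
Every triangle equivalence $\phi\colon\D^b(\B)\lxr\D^b(\A)$ has finite amplitude in each of the following cases.
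\begin{enumerate}
\item One of $\A$ and $\B$ has countable coproducts or countable products.
\item Both $\A$ and $\B$ have a generator, or both have a cogenerator.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Replacing $\phi$ by $\phi^{-1}$ if necessary, we may assume that the hypothesis concerns $\B$. If the amplitude is not finite, choose for each $k\geq0$ an object $B_k$ of $\B$ such that $\phi(B_k)$ does not lie in $\DD^{\geq-k}\cap\DD^{\leq k}$. Every $B_k$ is a summand of the coproduct, or of the product, $B$ of this family. Then $\phi(B)$ cannot be bounded, a contradiction.

(ii) By duality it suffices to treat generators. Put $\TT:=\phi(\DD_\B)$, let $G$ be a generator of $\B$, and choose $\ell$ such that $\phi(G)$ lies in $\DD^{\leq\ell}$. Let $Y$ be a nonzero object with $\phi(Y)$ in $\DD^{\geq\ell+1}$, and let $m$ be the least integer with $\HH^m(Y)\neq0$. Then $\Hom(G[-m],Y)\cong\Hom_\B(G,\HH^m(Y))\neq0$. Since $\phi(G)[-m]$ lies in $\DD^{\leq\ell+m}$, we get $m\geq1$. Thus $\DD^{\geq\ell+1}\subseteq\TT^{\geq1}$, that is, $\TT^{\leq0}\subseteq\DD^{\leq\ell}$. The same argument for $\phi^{-1}$ gives the other inclusion in (\ref{bound}), after enlarging $\ell$.
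\end{proof}

Call an abelian category \textbf{orthogonally finite} if none of its objects has an infinite sequence $e_1,e_2,\dots$ of pairwise orthogonal nonzero idempotent endomorphisms. For such a sequence, the images of the idempotents $e_1+\cdots+e_n$ would increase strictly and their kernels would decrease strictly. So a category in which every object is noetherian or artinian is orthogonally finite.

\begin{prop}\label{auto restrict}
If one of $\A$ and $\B$ is orthogonally finite, then every triangle equivalence $\Phi\colon\D(\B)\lxr\D(\A)$ is restrictable.
\end{prop}
\begin{proof}
We may assume that $\A$ is orthogonally finite. Let $X$ be a bounded complex over $\B$. The sum $Y:=\bigoplus_{n\in\ZZ}X[n]$ is finite in each degree, so it is a complex over $\B$. Applying $\Phi$ to its inclusions and projections, we get morphisms $s_n\colon(\Phi X)[n]\lxr\Phi Y$ and $r_n\colon\Phi Y\lxr(\Phi X)[n]$ with $r_ns_n=1$ and $r_ms_n=0$ for $m\neq n$. The endomorphisms $\HH^0(s_nr_n)$ of $\HH^0(\Phi Y)$ are pairwise orthogonal idempotents, with images isomorphic to the objects $\HH^n(\Phi X)$. Hence $\Phi X$ is bounded.

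Next, $\B$ is orthogonally finite as well. Indeed, let $e_1,e_2,\dots$ be pairwise orthogonal nonzero idempotents on an object $B$ of $\B$, with images $B_i$. As $\Phi B$ is bounded, they induce pairwise orthogonal idempotents on the object $\bigoplus_n\HH^n(\Phi B)$ of $\A$. The images $\bigoplus_n\HH^n(\Phi B_i)$ of these are nonzero, so the sequence must be finite. The first paragraph now applies to $\Phi^{-1}$, which therefore also preserves bounded objects.
\end{proof}

We recall the terminology of \cite[Definitions 4.1 and 4.15]{PV}. For an object $M$ of $\D(\A)$, let $M^{\perp_{>0}}$ and $M^{\perp_{<0}}$ consist of the objects $X$ with $\Hom(M,X[i])=0$ for all $i>0$ and for all $i<0$, respectively. Then $M$ is \textbf{tilting} if $(M^{\perp_{>0}},M^{\perp_{<0}})$ is a t-structure whose heart $\Hc_M$ contains all coproducts of copies of $M$. \textbf{Cotilting} objects are defined dually. Such an object is \textbf{bounded} if $\Hc_M\subseteq\D^b(\A)$ and its t-structure restricts to a bounded t-structure in $\D^b(\A)$. The associated realisation functor is denoted by $\real_M$.

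\begin{thm}\label{tilting}
Suppose that $\D(\A)$ has coproducts (respectively, products) and that $\B$ has a projective generator (respectively, an injective cogenerator). Then each of the following is equivalent to the statements \textnormal{(i)--(v)} of Theorem \ref{main}.
\begin{itemize}
\item[\textnormal{(vi)}] There is a bounded tilting (respectively, cotilting) object $M$ of $\D(\A)$ whose heart $\Hc_M$ is equivalent to $\B$.
\item[\textnormal{(vii)}] The categories $\D^b(\B)$ and $\D^b(\A)$ are triangle equivalent.
\end{itemize}
Moreover, for every bounded tilting (respectively, cotilting) object $M$ of $\D(\A)$, the functor $\real_M$ is an extendable equivalence.
\end{thm}
\begin{proof}
The implications (i)$\Longrightarrow$(vi)$\Longrightarrow$(vii) are \cite[Theorem 5.3]{PV}. The category $\A$ has coproducts (respectively, products), obtained by applying $\HH^0$ to those of $\D(\A)$. Hence (vii) implies (iv), by Proposition \ref{auto amplitude}(i).

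Given $M$, the functor $\real_M\colon\D^b(\Hc_M)\lxr\D^b(\A)$ is a t-exact equivalence by \cite[Corollary 5.2]{PV}. It has finite amplitude by Proposition \ref{auto amplitude}(i), so the t-structure that $M$ induces in $\D^b(\A)$ is intermediate. Lemma \ref{extend} and Theorem \ref{Real} then show that $\real_M$ is extendable.
\end{proof}

In particular, the extendability of a realisation functor, which is one of the conditions in the criterion for recollements of \cite[Theorem 6.13(ii)]{PV}, holds automatically there.

\subsection{Examples}
We first show that restrictability cannot be omitted from Theorem \ref{main}(i), even for Grothendieck categories with projective generators.

\begin{exam}\label{ex product}
For $n\geq1$, let $\Lambda_n$ be the path algebra, over a fixed field, of the linearly oriented quiver of type $A_n$. Let $\Gamma_n$ be its quotient by the square of the radical. The algebra $\Gamma_n$ has global dimension $n-1$, and it is derived equivalent to $\Lambda_n$ (see \cite[Chapter IV]{Ha}). Put $\A:=\prod_n\mathsf{Mod}\text{-}\Lambda_n$ and $\B:=\prod_n\mathsf{Mod}\text{-}\Gamma_n$. Then
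\[
\D(\B)=\prod_n\D(\mathsf{Mod}\text{-}\Gamma_n)\simeq\prod_n\D(\mathsf{Mod}\text{-}\Lambda_n)=\D(\A).
\]
By Proposition \ref{auto amplitude}, a triangle equivalence $\D^b(\B)\lxr\D^b(\A)$ would send $\B$ into some $\DD^{\geq-\ell}\cap\DD^{\leq\ell}$. As $\A$ is hereditary, this would force $\Ext^i_\B=0$ for $i>2\ell+1$, which is false. Hence none of the statements of Theorem \ref{main} holds.
\end{exam}

Finite amplitude cannot be omitted from Theorem \ref{main}(iv) either. The same example shows that the implication (vii)$\Longrightarrow$(i) of Theorem \ref{tilting} fails without the hypothesis on $\D(\A)$.

\begin{exam}\label{ex Nagata}
Let $R$ be a commutative noetherian regular ring of infinite Krull dimension, such as Nagata's example (\cite[Appendix, Example 1]{Na}). Let $\B$ be the category of finitely generated $R$-modules, which has the projective generator $R$, and let $\A:=\B^{op}$. Every module in $\B$ has finite projective dimension, because the free loci of its syzygies form an increasing open cover of the quasi-compact space $\mathsf{Spec}\,R$. Therefore $\mathbb R\!\Hom_R(-,R)$ gives a triangle equivalence $\D^b(\B)\simeq\D^b(\B)^{op}\simeq\D^b(\A)$.

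Suppose that some triangle equivalence $\psi\colon\D^b(\A)\lxr\D^b(\B)$ has finite amplitude. Since $\psi(R)$ is a perfect complex, there is an integer $n_0$ such that
\[
\Ext^n_R(N,R)=\Ext^n_\A(R,N)\cong\Hom_{\D^b(\B)}(\psi(R),\psi(N)[n])=0
\]
for all $n\geq n_0$ and all finitely generated modules $N$. However, $\Ext^n_R(R/\mathfrak p,R)\neq0$ for every prime $\mathfrak p$ of height $n$, and these heights are unbounded. So no such $\psi$ exists. Since $\B$ is noetherian, Theorem \ref{main} and Proposition \ref{auto restrict} show that $\D^*(\A)$ and $\D^*(\B)$ are not triangle equivalent for any $*$ in $\{+,-,\emptyset\}$.
\end{exam}

We end with two applications that require no infinite sums or products.

\begin{exam}
\begin{enumerate}
\item Let $V$ be a complex quasi-projective variety. Let $\mathsf{Perv}(V)$ and $\mathsf{Cons}(V)$ be the categories of perverse sheaves and of constructible sheaves on $V$, with rational coefficients. By theorems of Beilinson (\cite{Be}) and Nori (\cite{No}), the bounded derived category of each of them is equivalent to the constructible derived category $\D^b_c(V)$, compatibly with the inclusions. Perverse sheaves have cohomology only in degrees between $-\dim V$ and $0$. Theorem \ref{main} therefore gives triangle equivalences $\D^*(\mathsf{Perv}(V))\simeq\D^*(\mathsf{Cons}(V))$ for all $*$ in $\{+,-,\emptyset\}$.
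\item The Happel--Reiten--Smal{\o} t-structure $\TT$ of a torsion pair in any abelian category $\A$ is intermediate. Chen, Han and Zhou characterised, in terms of the torsion pair, when $\real_\TT$ is an equivalence (\cite[Theorem A]{CHZ}). By Theorem \ref{Real}, their condition is also necessary and sufficient for $\Real_\TT\colon\D(\Hc(\TT))\lxr\D(\A)$ to be an equivalence.
\end{enumerate}
\end{exam}

\end{document}
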